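\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\arr}{\mathsf{F}}

\title{Deciding Obvious Strategy-Proofness in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a deterministic linear-time algorithm that reads the payoff table of a choice rule and either builds an obviously strategy-proof mechanism for it or certifies that there is none. The running time is optimal for every number of agents and all sizes of their type sets.
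\end{abstract}

\section{Introduction}

A strategy-proof mechanism makes honesty optimal, but need not make this fact easy to see. \citet{li2017} proposed a more demanding standard. A mechanism is \textit{obviously strategy-proof} (OSP) if, whenever an agent could first depart from truth-telling, the worst that can happen if he stays truthful is at least as good as the best that can happen if he departs. The ascending auction meets this standard, while the second-price sealed-bid auction does not.

The stronger standard complicates the designer's job. She can test a choice rule for strategy-proofness by checking a list of inequalities. To test whether it has an OSP mechanism, she must consider the order in which agents reveal their information, and there are exponentially many game trees to choose from.\footnote{Much of the literature handles this search by fixing an economic setting. Examples include stable matching \citep{ashlagi2018}, single-peaked voting and house matching \citep{bade2017}, top trading cycles \citep{troyan2019}, and rich preference domains \citep{pycia2023}. Another line of work asks how well OSP mechanisms with payments can approximate an objective \citep{ferraioli2023,zhang2026}.}

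\citet{golowich2021} showed that this search is tractable. Their input is a table listing what each type of each agent would receive at each profile of reports. If the type sets are $T_1,\dots,T_n$, the table for a choice rule $c$ has $|c|=(\sum_i|T_i|)\prod_i|T_i|$ entries. They proved that a greedy procedure finds an OSP mechanism whenever there is one, and that it runs in time $O(|c|\sum_i|T_i|)$. We know of no later improvement. Strategy-proofness, on the other hand, can be tested in time $O(|c|)$.

Is the extra factor a real cost of obviousness? We prove that it is not. One can decide whether $c$ has an OSP mechanism, and construct the mechanism, in deterministic time $O(|c|)$. There is no restriction on the number of agents or types, and the algorithm does nothing with payoffs except copy and compare them. The bound cannot be improved: even a randomized algorithm that is promised a strategy-proof rule must read a constant fraction of the table.

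We keep the greedy procedure of \citet{golowich2021}, and change how its steps are computed. At each history, the procedure needs the worst payoff that each type can get by being truthful, and it needs to know which lies might pay more than that. Computing either of these afresh at every history takes more than linear time.

For the lies, we use the fact that the worst truthful payoff can only rise as play goes on, so a table entry that has stopped being tempting will never be tempting again. For each type and each lie, we move a cursor through the table in one direction only, and hand it down to later histories. This adapts the ``last support'' pointers used for arc consistency in constraint satisfaction \citep{bessiere1994,bessiere2005} to a branching process.

For the worst truthful payoffs, each agent stores partial minima, taken over one opponent at a time, as in the computation of data cubes \citep{gray1997}. A move by the first opponent in this order destroys all of the agent's work, whereas a move by a late opponent destroys almost none. We seat the agents in a circle and have each start with his neighbor. Whoever moves, the costs of repair then form a geometric series.

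The table is a wasteful description when agents have many types but care about only a few outcomes. Suppose that the choice rule is given directly, and that agent $i$ distinguishes only the outcomes in a set $X_i$. We extend the algorithm to run in time $O\big(\sum_i\min\{|T_i|,|X_i|\}\cdot\prod_i|T_i|\big)$. This can be far below $|c|$, and again matches the direct test for strategy-proofness.

Finally, we locate a real computational cost of obviousness elsewhere. With just two agents, the OSP problem is \textsf{P}-complete, so unlike the test for strategy-proofness it is unlikely to parallelize. The same construction settles a case that \citet{golowich2021} leave aside in a footnote. When rules are described by circuits and type sets may be exponentially large, the OSP problem is \textsf{EXP}-complete, whereas testing strategy-proofness is co-\textsf{NP}-complete.

\section{Model and primitives}

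There are agents $N=\{1,\dots,n\}$ and a set of outcomes $X$. Agent $i$ has a finite type set $T_i=\{0,\dots,m_i-1\}$ and a utility function $u_i:T_i\times X\to\bR$. An agent with a single type has nothing to reveal and can be deleted, so we take $m_i\geq2$ throughout. Let $T=\prod_iT_i$, and write
\[
  P=\prod_im_i,\qquad M=\sum_im_i .
\]
Given a choice rule $c:T\to X$, let $U_i(a;t)=u_i(a,c(t))$ be the payoff of type $a\in T_i$ when the reports are $t$. If $i$ reports $b$ and the others report $s\in T_{-i}$, we write this as $U_i(a;b,s)$. The rule is \textbf{strategy-proof} (SP) if $U_i(a;a,s)\geq U_i(a;b,s)$ for all $i,a,b,s$.

\subsection{Obviously strategy-proof mechanisms}

A \textbf{box} is a non-empty product set $B=\prod_iB_i\subseteq T$. For $J\subseteq N$ we write $B_{-J}=\prod_{l\notin J}B_l$, and we abbreviate $B_{-\{i\}}$ to $B_{-i}$. Agent $i$ is \textbf{active} at $B$ if $|B_i|\geq2$, and $d(B)$ is the number of active agents.

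A \textbf{mechanism for $c$} is a rooted tree whose vertices are boxes, with root $T$. At each non-terminal vertex $B$, one agent $i$ \textbf{moves}: the set $B_i$ is partitioned into two or more cells, and the children of $B$ are the boxes $(A,B_{-i})$, one for each cell $A$. The rule $c$ must be constant on each terminal vertex.\footnote{This is the class of mechanisms used by \citet{golowich2021}, with moves that reveal nothing contracted. Nothing is lost by restricting to it; see \citet{ashlagi2018}, \citet{bade2017}, \citet{mackenzie2020}, and \citet{pycia2023}.}

\begin{definition}
  A mechanism for $c$ is \textbf{obviously strategy-proof} if, whenever agent $i$ moves at $B$ and $a,b\in B_i$ lie in different cells,
  \[
    U_i(a;a,s)\geq U_i(a;b,s')\qquad\text{for all }s,s'\in B_{-i}.
  \]
  The rule $c$ is \textbf{OSP-implementable} if it has such a mechanism.
\end{definition}

\subsection{Inputs and running times}

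Until Section~\ref{sec:outcomes}, the input is the table of all payoffs $U_i(a;t)$, which has $|c|=MP$ entries. Any table of real numbers arises from some choice problem: take $X=T$ and let $c$ be the identity.

We use a random-access machine with unit-cost arithmetic on integers of $O(\log|c|)$ bits. A payoff occupies one cell, and can be copied or compared with another payoff in one step. Profiles are ordered lexicographically. A profile is stored as its position in this order, so that any one coordinate can be read or changed in constant time.

\section{The structure of greedy trees}\label{sec:greedy}

This section recalls why greedy search works, and then bounds the size of the trees that it produces. The first part is due to \citet{golowich2021}; we include a short proof for completeness.

For a box $B$ and a type $a\in B_i$, define the \textbf{floor}
\[
  L_i^B(a)=\min_{s\in B_{-i}}U_i(a;a,s).
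\]
The \textbf{conflict graph} $G_i(B)$ has vertex set $B_i$. Distinct types $a$ and $b$ are adjacent if, for some $s\in B_{-i}$,
\[
  U_i(a;b,s)>L_i^B(a)\qquad\text{or}\qquad U_i(b;a,s)>L_i^B(b).
\]
Thus a mechanism is OSP exactly when no move separates two types that are adjacent in the mover's conflict graph. If $B'\subseteq B$ and $a\in B'_i$, then $L_i^{B'}(a)\geq L_i^B(a)$. Hence $G_i(B')$ is a subgraph of $G_i(B)$.

\begin{definition}
  A box $B$ is \textbf{stuck} if $|B|>1$ and $G_i(B)$ is connected for every $i$. A \textbf{greedy tree} is any tree grown from the root $T$ as follows. Singletons and stuck boxes are leaves. At any other vertex $B$, some agent $i$ for whom $G_i(B)$ is disconnected moves, and the cells are the components of $G_i(B)$.
\end{definition}

\begin{lemma}[\citealp{golowich2021}]\label{lem:greedy}
  If some box is stuck, then $c$ is not OSP-implementable. A greedy tree with no stuck leaf is an OSP mechanism for $c$.
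\end{lemma}

\begin{proof}
  Let $D$ be stuck, and suppose that there is an OSP mechanism. Let $B$ be its deepest vertex containing $D$. If $B$ is terminal, then $c$ is constant on $D$, so no $G_i(D)$ has an edge, and the graph of any agent active at $D$ is disconnected. If instead $i$ moves at $B$, then $D_i$ meets at least two cells. No edge of $G_i(B)$ joins different cells, so its subgraph $G_i(D)$ is disconnected. Both cases contradict the choice of $D$.

  If a greedy tree has no stuck leaf, its leaves are singletons, so it is a mechanism for $c$. Its moves never separate adjacent types, so it is OSP.
\end{proof}

It therefore suffices to build one greedy tree. Note that no agent moves twice in a row in such a tree. Indeed, if $i$ moves at $B$ and $B'$ is a child, then $B'_{-i}=B_{-i}$, so $G_i(B')$ is a component of $G_i(B)$ and is connected.

The next lemma tells us how much time we can spend at each vertex. Sums over $B$ range over the vertices of the tree, and all implied constants in this paper are absolute.

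\begin{lemma}\label{lem:count}
  Every greedy tree satisfies:
  \begin{enumerate}
  \item $\sum_B|B|\leq MP$.
  \item For each agent $i$, $\sum_B(d(B)+1)^2\,|B_i|=O(P)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The vertices containing a given profile form a path, along which agent $i$ moves at most $m_i-1$ times. The path thus has at most $M$ vertices, which gives Clause 1.

  For Clause 2, fix $i$ and $a\in T_i$. For $0\leq r\leq n-1$, let $\cV_r$ be the set of vertices $B$ such that $a\in B_i$ and at least $r$ agents other than $i$ are active. This set contains the root and is closed under taking parents. Form a subtree from $\cV_r$ by adding every child $B'$ of a member of $\cV_r$ with $a\in B'_i$.

  A move deactivates at most one agent, so every vertex $B$ of the subtree has $|B_{-i}|\geq2^{r-1}$. The leaves of the subtree are disjoint boxes whose $i$th factors all contain $a$, so their sets $B_{-i}$ are disjoint. Hence there are at most $\ell=2^{1-r}P/m_i$ leaves.

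  Consider a non-leaf of the subtree. If an agent other than $i$ moves there, it has at least two children in the subtree, so there are fewer than $\ell$ such vertices. If $i$ moves there, it has exactly one child in the subtree. Since $i$ does not move twice in a row, that child is a leaf or a vertex of the previous kind. It follows that $|\cV_r|\leq4\ell=2^{3-r}P/m_i$.

  If exactly $r$ agents other than $i$ are active at $B$, then $d(B)+1\leq r+2$. Therefore
  \[
    \sum_{B:\,a\in B_i}(d(B)+1)^2\leq\sum_{r\geq0}(r+2)^2\,2^{3-r}\,\frac{P}{m_i}=O\!\left(\frac{P}{m_i}\right).
  \]
  Summing over $a\in T_i$ gives Clause 2.
\end{proof}

We call work at a vertex $B$ \textbf{overhead} if it takes time $O\big((d(B)+1)^2\sum_l|B_l|\big)$. By Clause 2, the overhead of the whole tree is $O(nP)$. In particular, since $\sum_l|B_l|\geq n$, it is overhead to spend $O(n)$ time on each pair of active agents.

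\section{A linear-time algorithm for deciding OSP-implementability}\label{sec:linear}

Our main result removes the factor $\sum_i|T_i|$ from Theorems 2 and 3 of \citet{golowich2021}.

\begin{theorem}\label{thm:linear}
  There is a deterministic $O(|c|)$-time algorithm that decides whether $c$ is OSP-implementable. It outputs an OSP mechanism for $c$ if there is one, and a stuck box otherwise.
\end{theorem}

For two agents with $m$ types each, the bound falls from $O(m^4)$ to $O(m^3)$. For $n$ agents with two types each, it falls from $O(n^22^n)$ to $O(n2^n)$. The two cases are hard for different reasons. In the first, we cannot afford to reconsider every lie at every vertex. In the second, we cannot even afford to recompute the floors.

We grow a greedy tree depth-first, and supply one data structure for each difficulty. On arriving at a vertex $B$, we list the active agents and each set $B_l$ in increasing order. We also record, in arrays indexed by types, the rank and the successor of each type within $B_l$. This is overhead.

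We can then step through a product of sets $B_l$ in lexicographic order like an odometer, ignoring the inactive agents. From any starting point, $\ell$ steps take time $O(\ell+d(B))$, because the $p$th fastest active coordinate changes at most $1+\ell/2^{p-1}$ times. An array address that is an affine function of the coordinates can be kept up to date within the same bound.

\subsection{Computing the floors}

\begin{lemma}\label{lem:floors}
  During a depth-first construction of a greedy tree, the floors of all active agents can be computed on arrival at each vertex $B$. Apart from overhead, this takes time $O(nP)$ at the root and $O(|B|)$ at every other vertex.
\end{lemma}

\begin{proof}
  Seat the agents $1,\dots,n$ in a circle. For $j\neq i$, let $(i,j]=\{i+1,\dots,j\}$, with indices taken modulo $n$, and let $(i,i]=\emptyset$. For a box $B$ and $r\in B_{-(i,j]}$, define the partial minimum
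  \[
    F^B_{ij}(r)=\min\left\{U_i(t_i;t)\ \middle|\ t\in B,\ t_{-(i,j]}=r\right\}.
  \]
  The values $F^B_{ii}(t)=U_i(t_i;t)$ are entries of the input. For each pair $i\neq j$, we keep a single array $\arr_{ij}$, shared by all vertices, with one cell for each element of $T_{-(i,j]}$. Since $m_l\geq2$ for all $l$, the arrays of each agent $i$ have at most $P$ cells in total. We maintain the following invariant.
  \begin{quote}
    After the updates on arrival at $B$, the array $\arr_{ij}$ agrees with $F^B_{ij}$ on $B_{-(i,j]}$ for all distinct agents $i,j$ that are active at $B$.
  \end{quote}
  The invariant yields the floors. Let $i$ be active, and let $h$ be the active agent immediately before $i$ on the circle, with $h=i$ if there is no other. Every agent outside $(i,h]$ other than $i$ is inactive, so the values of $F^B_{ih}$ are exactly the floors $L^B_i(a)$. Reading them off is overhead.

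  \emph{Refreshing an array.} Let $i\neq j$ be active at $B$, and let $h$ be the active agent immediately before $j$, which may be $i$. The agents strictly between $h$ and $j$ have one type each in $B$. So $F^B_{ij}$ is obtained from $F^B_{ih}$ by fixing their types and minimizing over $B_j$. To \emph{refresh} $\arr_{ij}$ at $B$ is to compute these values from $\arr_{ih}$, or from the input if $h=i$, and write them to the cells in $B_{-(i,j]}$. If $p(i,j)$ denotes the number of agents active at $B$ that lie strictly between $i$ and $j$, a refresh reads
  \begin{equation}\label{eq:refresh}
    |B_{-(i,h]}|\leq2^{-p(i,j)}|B|
  \end{equation}
  cells. Its time is proportional to this number, plus $O(n)$ to set up addresses, which is overhead.

  \emph{The updates.} At the root we refresh every array. At any other vertex $B$, let $k$ be the agent who moved at its parent $\hat B$. We refresh $\arr_{ij}$ only for those distinct active $i,j$ with $k\in(i,j]$. In both cases, for each $i$ we treat the agents $j$ in circular order starting after $i$.

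  The invariant clearly holds at the root. Suppose that it held at $\hat B$, and take distinct $i,j$ active at $B$, and hence at $\hat B$. First suppose $k\notin(i,j]$. Then $F^B_{ij}$ is the restriction of $F^{\hat B}_{ij}$ to $B_{-(i,j]}$, so these cells held the right values at $\hat B$. Every vertex $B'$ visited in the meantime lies in the subtree of a sibling of $B$, so $B'_k\cap B_k=\emptyset$. Such a vertex writes to $\arr_{ij}$ only in $B'_{-(i,j]}$, which is disjoint from $B_{-(i,j]}$ because $k$ is one of the coordinates. Hence the cells are still correct. Now suppose $k\in(i,j]$. Then $\arr_{ij}$ is refreshed from a source that is already correct, either by the first case, or by an earlier refresh, or because it is the input. This proves the invariant.

  \emph{The cost.} At the root, \eqref{eq:refresh} sums to at most $2P$ for each $i$. At any other vertex, no array of agent $k$ is refreshed. Fix an active $i\neq k$. As $j$ ranges over the active agents with $k\in(i,j]$, the numbers $p(i,j)$ are distinct and at least $p(i,k)$. So the refreshes for $i$ read at most $2^{1-p(i,k)}|B|$ cells. As $i$ ranges over the active agents other than $k$, the numbers $p(i,k)$ are distinct and non-negative. Thus all the refreshes at $B$ together read at most $4|B|$ cells.
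\end{proof}

\subsection{Finding the conflicts}

We state the second data structure abstractly, since we will use it twice. Fix an agent $i$ and a finite non-empty set $Y$. A \textbf{witness system} assigns a set $W^B(a,y)\subseteq B_{-i}$ to every box $B$, type $a\in B_i$, and $y\in Y$, in such a way that
\begin{equation}\label{eq:monotone}
  W^{B'}(a,y)\subseteq W^B(a,y)\qquad\text{whenever }B'\subseteq B\text{ and }a\in B'_i.
\end{equation}
A \textbf{query} at $B$ asks which of the sets $W^B(a,y)$ are non-empty. It may be made at most once at each vertex, and only when $i$ is active and membership in these sets can be tested in constant time.

\begin{lemma}\label{lem:cursors}
  During the construction of a greedy tree, all queries to a witness system can be answered in total time $O(|Y|P)$, plus $O(\sum_l|B_l|)$ for each vertex $B$ at which $i$ is active.
\end{lemma}

If we keep one witness system for each agent, the second terms add up to overhead.

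\begin{proof}
  At each vertex $B$ where $i$ is active, we store a \emph{cursor} in $B_{-i}\cup\{\infty\}$ for each $(a,y)\in B_i\times Y$. Here $\infty$ comes after every profile. The invariant is that no element of $W^B(a,y)$ comes strictly before the cursor.

  At the root, each cursor is the first element of $T_{-i}$. To answer a query, we advance each cursor through $B_{-i}$ until it rests on an element of $W^B(a,y)$ or reaches $\infty$. By the invariant, it reaches $\infty$ exactly when the set is empty. When a child $B'$ with $a\in B'_i$ is created, its cursor for $(a,y)$ is the first element of $B'_{-i}\cup\{\infty\}$ that is not before the parent's cursor. By \eqref{eq:monotone}, the invariant is preserved, whether or not a query was made at the parent.

  \emph{Advancing the cursors.} Fix $a$, $y$, and $s\in T_{-i}$. The vertices containing the profile $(a,s)$ form a path, and the cursor for $(a,y)$ never moves backward along it. So this cursor steps past $s$ at most once in the entire tree. There are therefore at most $|Y|P$ steps in total. By the odometer bound, the steps cost $O(|Y|P)$, plus $O(d(B))$ for each cursor at each vertex $B$.

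  \emph{Handing down the cursors.} If $i$ moves at $B$, each cursor is copied to the one child that contains its type $a$. A cursor at $\infty$ is also just copied. Suppose then that $k\neq i$ moves, and consider a cursor $s\in B_{-i}$ and a child $B'$. Let $z$ be the least element of $B'_k$ with $z\geq s_k$, if there is one. The new cursor is found as follows.
  \begin{itemize}
  \item If $z=s_k$, it is $s$.
  \item If $z>s_k$, replace $s_k$ by $z$, and reset the later coordinates to their least values in $B'$.
  \item If there is no such $z$, advance the coordinates before $k$ by one odometer step, and reset coordinate $k$ and the later ones to their least values in $B'$. If no step is possible, the cursor is $\infty$.
  \end{itemize}
  Only coordinates active at $B$ change. So, given $z$, this takes time $O(d(B))=O(d(B')+1)$.

  To supply the values $z$, we treat all children at once. Put the cursors into buckets according to $s_k$. Then sweep through $B_k$ in decreasing order, recording for each child the least of its types seen so far. Each step of the sweep changes one record. Just after the sweep has recorded a type, the records are the required values $z$ for every cursor in that type's bucket. This costs $O(|B_k|)$, plus a constant for each pair of a cursor and a child.

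  Apart from the sweeps and the $O(|Y|P)$ for steps, we have spent $O(d(B)+1)$ for each of the $|Y||B_i|$ pairs $(a,y)$ at each vertex $B$. By Clause 2 of Lemma~\ref{lem:count}, this totals $O(|Y|P)$.
\end{proof}

\subsection{The algorithm}

For each agent $i$, we take $Y=T_i$ and
\begin{equation}\label{eq:tempt}
  W^B(a,b)=\left\{s\in B_{-i}\ \middle|\ U_i(a;b,s)>L^B_i(a)\right\}.
\end{equation}
Floors only rise as boxes shrink, so \eqref{eq:monotone} holds. Once the floors at $B$ are known, membership takes one comparison. Distinct $a,b\in B_i$ are adjacent in $G_i(B)$ if and only if $W^B(a,b)$ or $W^B(b,a)$ is non-empty.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \SetKwFunction{Grow}{Grow}
  \SetKwProg{Fn}{Function}{}{}
  \Fn{\Grow{$B$}}{
    \lIf{$|B|=1$}{\Return}
    Update the arrays and read off the floors (Lemma~\ref{lem:floors})\;
    \ForEach{active agent $i$}{
      Query the witness system \eqref{eq:tempt} of agent $i$ (Lemma~\ref{lem:cursors})\;
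      Build $G_i(B)$ and find its components\;
    }
    \eIf{every $G_i(B)$ is connected}{
      Mark $B$ as stuck\;
    }{
      Choose $k$ with $G_k(B)$ disconnected, and create a child for each component\;
      Hand down the cursors to all the children\;
      \lForEach{child $B'$}{\Grow{$B'$}}
    }
  }
  \caption{Grow a greedy tree below the box $B$.}\label{alg:grow}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  Run Algorithm~\ref{alg:grow} from $T$. It constructs a greedy tree. We output a stuck leaf if there is one, and the tree otherwise. This is correct by Lemma~\ref{lem:greedy}.

  By Lemma~\ref{lem:floors} and Clause 1 of Lemma~\ref{lem:count}, the floors take time $O(nP+\sum_B|B|)=O(MP)$. By Lemma~\ref{lem:cursors}, the cursors take time $O(\sum_im_iP)=O(MP)$. Building $G_i(B)$ and finding its components by graph search takes time $O(|B_i|^2)$, and Clause 2 of Lemma~\ref{lem:count} gives
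  \[
    \sum_i\sum_B|B_i|^2\leq\sum_im_i\sum_B|B_i|=O(MP).
  \]
  Everything else, including writing out the box at each vertex, is overhead, and takes time $O(nP)$. The total is $O(MP)=O(|c|)$.
\end{proof}

\subsection{A matching lower bound}

Linear time is necessary for a simple reason. The all-zero table is OSP-implementable, but raising any one entry $U_i(a;b,s)$ with $a\neq b$ destroys strategy-proofness, and at least half of all entries have this form. That argument covers every $n\geq1$, but it leaves open whether the problem gets easier once the rule is known to be SP. With two or more agents, it does not.

\begin{theorem}\label{thm:lower}
  Fix any $n\geq2$ and any $m_1,\dots,m_n\geq2$. Suppose that a randomized algorithm decides OSP-implementability with error probability at most $1/3$ on every SP rule with these type sets. Then on some such rule it reads at least $|c|/24$ entries of the table in expectation.
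\end{theorem}

\begin{proof}
  Let $j$ be an agent with the fewest types, and let $\phi:T_{-j}\to\bR$ be injective. Define a base table by $U_j(a;t)=\phi(t_{-j})$ and, for $i\neq j$,
  \[
    U_i(a;t)=\begin{cases}1&\text{if }t_i=a\text{ and }t_j\neq0,\\0&\text{otherwise.}\end{cases}
  \]
  This rule is SP and OSP-implementable. Let the agents other than $j$ reveal their types one at a time; each gets at least $0$ from the truth and exactly $0$ from a lie. Then let $j$ reveal his type, which does not affect his payoff.

  Now choose $i\neq j$, distinct $a,b\in T_i$, and $s\in T_{-i}$ with $s_j\neq0$, and raise the single entry $U_i(a;b,s)$ from $0$ to $1$. The rule remains SP, because $U_i(a;a,s)=1$. Consider the box $D$ with $D_i=\{a,b\}$, $D_j=\{0,s_j\}$, and $D_l=\{s_l\}$ for all other $l$. We have $L_i^D(a)=0<U_i(a;b,s)$, so $G_i(D)$ is connected. Since $\phi$ takes two different values on $D_{-j}$, the graph $G_j(D)$ is connected too. So $D$ is stuck, and the new rule is not OSP-implementable.

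  The algorithm behaves identically on the two tables until it reads the altered entry, and its acceptance probabilities on them differ by at least $1/3$. So on the base table it reads that entry with probability at least $1/3$. Since $m_j\leq M/2$, the number of entries that we could have altered is
  \[
    \sum_{i\neq j}(m_i-1)\,P\left(1-\frac1{m_j}\right)\geq\frac{P}{4}\sum_{i\neq j}m_i\geq\frac{MP}{8}.
  \]
  The result follows by linearity of expectation.
\end{proof}

\section{Specifying choice rules with outcomes}\label{sec:outcomes}

In many applications an agent has far more types than there are outcomes he can tell apart. When $n$ objects are assigned to $n$ agents, for example, each agent has $n!$ strict rankings but only $n$ possible assignments. Writing down the payoff table would then be the slowest part of the computation.

Accordingly, suppose that for each agent $i$ we are given a finite set $X_i$ and arrays $c_i:T\to X_i$ and $v_i:T_i\times X_i\to\bR$ such that
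\[
  U_i(a;t)=v_i(a,c_i(t)).
\]
Any entry of the table can be looked up in constant time. One can always take $X_i$ to be the range of $c$. In the assignment example, $X_i$ is the set of objects.

\begin{theorem}\label{thm:outcomes}
  Given inputs of this form, the conclusion of Theorem~\ref{thm:linear} holds with running time
  \[
    O\left(P\sum_i\min\{m_i,|X_i|\}\right).
  \]
\end{theorem}

This is also the time taken by the direct test for strategy-proofness, which compares each type's truthful outcome with the at most $\min\{m_i,|X_i|\}$ outcomes available against each $s\in T_{-i}$. In the assignment example the bound is $O(n^2P)$, whereas $|c|=n\cdot n!\cdot P$.

\begin{proof}
  Call agent $i$ \emph{small} if $m_i\leq|X_i|$, and \emph{large} otherwise. Let $M_S$ be the sum of $m_i$ over the small agents. We build a greedy tree in which a large agent moves whenever one can. Call a non-singleton vertex a \emph{checkpoint} if the graphs of all large agents are connected there. We examine the small agents only at checkpoints.

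  \emph{Large agents.} For a large agent $i$, use Lemma~\ref{lem:cursors} with $Y=X_i$ and
  \[
    W^B(b,x)=\{s\in B_{-i}\mid c_i(b,s)=x\},
  \]
  which satisfies \eqref{eq:monotone}. We query at every vertex where $i$ is active. The answer gives, for each $x\in X_i$, the set $R_x$ of reports $b\in B_i$ that can still lead to $x$. In time $O(|X_i||B_i|)$ we then compute
  \[
    L^B_i(a)=\min\{v_i(a,x)\mid a\in R_x\}\qquad\text{and}\qquad I_x=\{a\in B_i\mid v_i(a,x)>L^B_i(a)\}
  \]
  for all $a$ and $x$. Two distinct types are adjacent in $G_i(B)$ exactly when, for some $x$, one lies in $I_x$ and the other in $R_x$. If $I_x$ and $R_x$ are both non-empty, then every member of one is equal or adjacent to every member of the other, so $I_x\cup R_x$ lies in a single component. Hence $G_i(B)$ has the same components as the graph on $B_i$ that has a path through $I_x\cup R_x$ for each such $x$. We find these in time $O(|X_i||B_i|)$. By Lemmas~\ref{lem:count} and~\ref{lem:cursors}, the total for agent $i$ is $O(|X_i|P)$, apart from overhead.

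  \emph{Small agents.} If there are none, every checkpoint is stuck and we are done. Otherwise, each checkpoint is either a leaf or a vertex at which a small agent moves. So a profile lies in at most $M_S$ checkpoints, and
  \begin{equation}\label{eq:checkpoints}
    \sum_{\text{checkpoints }B}|B|\leq M_SP.
  \end{equation}
  Maintain the arrays of Lemma~\ref{lem:floors} with only the small agents seated in the circle. Thus $(i,j]$ contains only small agents, $p(i,j)$ counts only small agents, and the types of the large agents are coordinates of every array. The invariant, now for small $i$ and $j$, is proved as before. When a large agent $k$ moves, we have $k\notin(i,j]$ for all $i,j$, so nothing is refreshed. When a small agent moves at a checkpoint $B$, the refreshes take time $O(|B'|)$ at each child $B'$, and hence $O(|B|)$ in all. The root takes time $O(M_SP)$.

  Consider a checkpoint $B$ with $q\geq1$ active small agents. For each such agent $i$, let $h$ be the active small agent immediately before $i$, with $h=i$ if $q=1$. The floors of $i$ are obtained by minimizing $F^B_{ih}$ over the types of the large agents, which reads at most $2^{1-q}|B|$ cells. Since $q2^{1-q}\leq1$, all the floors take time $O(|B|)$. By \eqref{eq:checkpoints}, the arrays and floors take time $O(M_SP)$ over the whole tree, apart from overhead.

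  Finally, for each small agent $i$ we keep the witness system \eqref{eq:tempt}, and query it only at checkpoints. As in the proof of Theorem~\ref{thm:linear}, the cursors and conflict graphs of agent $i$ take time $O(m_iP)$. Adding the costs of all agents and the overhead $O(nP)$ gives the stated bound.
\end{proof}

\section{Parallel computation and circuits}\label{sec:hardness}

The inequalities that define strategy-proofness can all be checked at once, or one after another in logarithmic space. Algorithm~\ref{alg:grow}, by contrast, follows long chains of moves, each made possible by the one before. We now show that such chains can carry out any polynomial-time computation.\footnote{Arc consistency, from which we borrowed the cursors, is also \textsf{P}-complete \citep{kasif1990}.}

\begin{theorem}\label{thm:pcomplete}
  Deciding OSP-implementability from the table is \textsf{P}-complete under logarithmic-space reductions. This holds even for SP rules with two agents and payoffs in $\{0,1\}$.
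\end{theorem}

\begin{proof}
  The problem is in \textsf{P} by Theorem~\ref{thm:linear}. We reduce from the evaluation of monotone circuits, which is \textsf{P}-complete \citep{goldschlager1977}. An instance has a set of gates $\Gamma$ and an output gate $o$. Each gate is a true constant, a false constant, an AND of gates $g',g''$, or an OR of gates $g',g''$. We treat an OR with $g'=g''$ as an AND.

  Let $T_1=T_2=\Gamma\cup\{*\}$. Give each gate $g$ two disjoint sets of types:
  \[
    (D_g,E_g)=\begin{cases}
      (\emptyset,\emptyset)&\text{if $g$ is a true constant},\\
      (\{o\},\{*\})&\text{if $g$ is a false constant},\\
      (\{g',g''\},\{*\})&\text{if $g$ is an AND},\\
      (\{g'\},\{g''\})&\text{if $g$ is an OR}.
    \end{cases}
  \]
  For each agent $i$, each $g\in\Gamma$, and each report $s$ of the other agent, put
  \[
    U_i(g;g,s)=1\ \text{ if }s\notin D_g,\qquad U_i(g;*,s)=1\ \text{ if }s\in E_g,
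  \]
  and let every other entry be $0$. The table is computable in logarithmic space, and the rule is SP because $D_g\cap E_g=\emptyset$. In any box $B$, the only possible edges of $G_i(B)$ have the form $\{g,*\}$. If $g,*\in B_i$, this edge is present exactly when $B_{-i}$ meets both $D_g$ and $E_g$.

  Suppose that $o$ evaluates to false. Let $B_1=B_2$ consist of $*$ and all gates that evaluate to false. This set meets both $D_g$ and $E_g$ for each of its gates $g$. Thus both conflict graphs are connected, and $B$ is stuck.

  Conversely, suppose that some box $B$ is stuck. If $|B_{-i}|=1$, then $B_{-i}$ cannot meet two disjoint sets, so $G_i(B)$ has no edges and $|B_i|=1$. As $|B|>1$, both agents must therefore be active. Hence the set $Z$ of gates in $B_1\cup B_2$ is non-empty, and each $g\in Z$ has an edge, so that $Z\cup\{*\}$ meets both $D_g$ and $E_g$. It follows that $Z$ contains no true constant, contains at least one input of each of its ANDs, and contains both inputs of each of its ORs. By induction along a topological order of the circuit, every gate in $Z$ evaluates to false. Moreover, the first gate of $Z$ in this order has no input in $Z$, so it is a false constant, and therefore $o\in Z$. Thus $o$ evaluates to false.

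  By Lemma~\ref{lem:greedy}, the rule is OSP-implementable if and only if $o$ evaluates to true.
\end{proof}

\citet{golowich2021} also study inputs in which $c$ and the $u_i$ are Boolean circuits. When the numbers $m_i$ are written in unary, they show that the SP and OSP problems are both co-\textsf{NP}-complete. They remark that with the $m_i$ in binary, the result for SP survives but their proof for OSP does not. The next corollary shows that the result for OSP then fails, unless $\text{co-}\mathsf{NP}=\mathsf{EXP}$.

\begin{corollary}\label{cor:exp}
  If $c$ and the $u_i$ are given by circuits and the $m_i$ are written in binary, then deciding OSP-implementability is \textsf{EXP}-complete, even for SP rules with two agents.
\end{corollary}

\begin{proof}
  For membership, write out the table in exponential time and apply Theorem~\ref{thm:linear}.

  For hardness, we use the following \textsf{EXP}-complete problem (\citealp{py1986}; \citealp[Chapter 20]{papadimitriou1994}). The task is to evaluate a Boolean circuit with constant inputs that is described succinctly, by a second circuit that maps the index of a gate to its kind and the indices of its inputs. We may make the large circuit monotone in the usual way: replace each gate by two gates that compute its value and its negation, using De Morgan's laws. The result still has a succinct description of polynomial size.

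  Now apply the construction of Theorem~\ref{thm:pcomplete} to the large circuit, with $X=T$ and $c$ the identity. Each payoff of type $g$ is determined by the two reports, the kind of $g$, its inputs, and $o$. So circuits for $u_1$, $u_2$, and $c$ can be built in polynomial time.
\end{proof}

\section{Concluding remarks}

For a choice rule given as a table, deciding OSP-implementability takes time $\Theta(|c|)$, and so does constructing a mechanism. Measured by total work, obvious strategy-proofness costs the designer only a constant factor more than strategy-proofness. The difference between the two lies in the order of the work: the tests for strategy-proofness are independent of one another, while the steps of an OSP mechanism can depend on one another as the gates of a circuit do.

We have not shown that the bound of Theorem~\ref{thm:outcomes} is optimal. It is linear in the size of its input when the sets $X_i$ have bounded size, but not in general. We have also taken the entire choice rule as given. If the designer fixes only an allocation rule and may choose the payments, as in \citet{ferraioli2023}, then the conflict graphs depend on her choice, and our algorithm can only test one payment rule at a time.

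\end{document}
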